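\documentclass[oneside,a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,a4paper,hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\curl}{curl}

\title[Multiwell rigidity for incompatible fields]{An elementary proof of the multiwell rigidity estimate for incompatible fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multiwell rigidity estimate of Almi, Reggiani and Solombrino, at the critical exponent $1^*=n/(n-1)$, for matrix fields whose curl and divergence are measures. We first prove an interior estimate in $L^1$ by comparison with a harmonic field. We then show, by a dyadic argument, that any estimate of this form improves to one in $L^{1^*}$ up to the boundary. The proof is the same in every dimension $n\geq2$. It uses no one-well rigidity theorem, no Bourgain--Brezis inequality and no singular integral estimate.
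\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Friesecke, James and M\"uller \cite{FJM}, a gradient which is close to $SO(n)$ in $L^2$ is comparably close to one rotation. Two lines of extension concern us here. The first is motivated by dislocations and deals with fields whose curl is a measure. The exponent dictated by scaling is then $1^*=n/(n-1)$. The corresponding estimate was proved in \cite{MSZ} for $n=2$ and, after the weak-type result of \cite{LL}, in \cite{CG} for $n\geq3$. The second is motivated by phase transitions and replaces $SO(n)$ with a finite union of wells $K=SO(n)U_1\cup\dots\cup SO(n)U_\ell$. For two strongly incompatible wells we refer to \cite{CM,DS} and, for fields with nonzero curl, to \cite{CS}.

Almi, Reggiani and Solombrino \cite[Theorem 4.3]{ARS} showed that arbitrary wells are allowed once the divergence is also controlled. Precisely, on a bounded Lipschitz domain $\Omega\subset\R^n$, for every $\beta\in L^{1^*}(\Omega;\R^{n\times n})$ there is $F\in K$ with
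\begin{equation}\label{e:intro1}
\|\beta-F\|_{L^{1^*}(\Omega)}\leq C(\Omega,K)\left(\|\dist(\beta,K)\|_{L^{1^*}(\Omega)}+|\divr\beta|(\Omega)+|\curl\beta|(\Omega)\right).
\end{equation}
Their proof has three stages. Harmonic maps are treated first, in strong and in weak Lebesgue spaces, through the isoperimetric inequality and the one-well theorems of \cite{FJM,CDM}. General gradients then require elliptic regularity with measure data and the Bourgain--Brezis--Van Schaftingen estimates \cite{BB,BVS}. These estimates enter again for incompatible fields, in different ways for $n=2$ and $n\geq3$. At each stage the boundary is reached with a Whitney covering and a weighted Poincar\'e inequality.

We prove \eqref{e:intro1}, in the same generality, without these tools (Theorem~\ref{thm:main}). Beyond basic measure theory, we use the interior estimates for harmonic functions, the Poincar\'e inequality on a ball and the dyadic maximal inequality.

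The proof has two parts. Set $\mu:=|\divr\beta|+|\curl\beta|$. In Proposition~\ref{prop:L1} we show that, for every ball $B$ of radius $r$ with $4B\subset\Omega$,
\begin{equation}\label{e:intro2}
\min_{A\in\R^{n\times n}}\int_B|\beta-A|\,dx\leq C\left(\int_{4B}\dist(\beta,K)\,dx+r\,\mu(4B)\right).
\end{equation}
This is easy because $\mu$ controls the $L^1$-distance of $\beta$ from a harmonic field, and a harmonic field which is close to $K$ on average is uniformly close to one well.

In Proposition~\ref{prop:improve} we show that \eqref{e:intro2} alone implies the critical estimate. The usual obstruction to a strong $L^{1^*}$ bound is that $\mu$ may concentrate at a point, so that the same mass is counted at every scale. However, a cube in dimension $n\geq2$ remains connected when a small subcube is removed. We may therefore delete from each dyadic cube the small subcube of largest mass and chain \eqref{e:intro2} around the hole. The remaining masses, raised to the power $1^*$, are summable over all dyadic cubes (Lemma~\ref{lem:sum}). We lose control of $\beta$ on a small fraction of each cube, which a good-$\lambda$ inequality tolerates. For the same reason we may discard a thin layer along the faces of each cube, and so the estimate holds up to the boundary.

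Several of the ideas come from earlier work. The last step in the proof of \eqref{e:intro2} adapts the treatment of harmonic maps in \cite{FJM}. The selection of a well by continuity appears in qualitative form in the introduction of \cite{ARS}, and for scalar harmonic functions in \cite[Section 2]{CS}. The subcube of largest mass and the telescoping sum in Lemma~\ref{lem:sum} are taken from Stolyarov's proof of Maz'ya's $\Phi$-inequalities \cite[Section 4]{Sto}; see also the martingale model in \cite{ASW}. The control of a function by its oscillations outside small sets goes back to John \cite{John} and Str\"omberg \cite{Str}, and an argument of John--Nirenberg type was recently applied to the rigidity of gradients by Borken \cite{Bor}. Proposition~\ref{prop:improve} is a self-improvement result in the spirit of \cite{FPW}, where weak-type bounds are turned into strong ones by truncation. We are not aware of an earlier statement of it. None of the results of these papers is used below.

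\subsection*{Outlook}
In \cite{ARS} the estimate \eqref{e:intro1} is applied to derive a strain-gradient plasticity model by $\Gamma$-convergence; we do not revisit that application. Our argument also gives the global version of \eqref{e:intro1} in $L^{1^*,\infty}$, which was left aside there (Remark~\ref{rem:weak}). Since Proposition~\ref{prop:improve} involves neither wells nor differential operators, it applies to any other problem in which an estimate like \eqref{e:intro2} is available.

\section{Notations and Preliminaries}

\subsection{Notations}
Throughout, $n\geq2$ and $q:=1^*=n/(n-1)\in(1,2]$. We fix
\begin{equation}\label{e:K}
K:=\bigcup_{i=1}^\ell SO(n)U_i,
\end{equation}
with $U_i\in\R^{n\times n}$ invertible and $U_iU_j^{-1}\notin SO(n)$ for $i\neq j$. The wells $SO(n)U_i$ are thus compact and pairwise disjoint. We use Euclidean norms and write $d_K:=\dist(\cdot,K)$. For a matrix field $\beta$ we set, in the sense of distributions,
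$$
(\divr\beta)_i:=\sum_j\partial_j\beta_{ij},\qquad(\curl\beta)_{ijk}:=\partial_k\beta_{ij}-\partial_j\beta_{ik}.
$$
The symbol $\mathcal M_b$ stands for bounded Radon measures, $\Ln$ for the Lebesgue measure, and $B_r$ for the open ball of radius $r$ about the origin. The value of $C$ may vary between occurrences.

A cube $Q$ is a translate of $[0,r_Q)^n$ for some $r_Q>0$. If $Q$ is a cube or a ball, $tQ$ is its concentric dilation by the factor $t$. We denote by $\D_m(Q)$ the partition of a cube $Q$ into $2^{mn}$ cubes of side $2^{-m}r_Q$. Finally, $Q_0:=[0,1)^n$, and $\D:=\bigcup_{k\geq0}\D_k(Q_0)$ is the family of its dyadic subcubes.

\subsection{Preliminaries}
A distribution $h$ with $\Delta h=0$ in $B_R$ is a smooth function and has the mean value property. For $r<R$ it satisfies
\begin{equation}\label{e:interior}
\sup_{B_r}\left(|h|+|\nabla h|\right)\leq C(n,r,R)\,\|h\|_{L^1(B_R)},
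\end{equation}
see \cite[Section 2.2]{Evans}. We also need the maximal inequality \cite[Section 2.1]{Gra}, in the dyadic form
\begin{equation}\label{e:maximal}
\|Mg\|_{L^q(Q_0)}\leq C(n)\,\|g\|_{L^q(Q_0)},\qquad\text{where}\quad Mg(x):=\sup_{Q\in\D,\ Q\ni x}\frac1{\Ln(Q)}\int_Q|g|\,dy.
\end{equation}

\section{An Interior Multiwell Estimate in $L^1$}

The structure of $K$ and the operators $\divr$ and $\curl$ play a role only in the following statement.

\begin{prop}\label{prop:L1}
There exists $C=C(n,K)>0$ such that the following holds. Let $B$ be an open ball of radius $r$, let $\beta\in L^1(4B;\R^{n\times n})$ be a field whose divergence and curl are bounded measures, and set $\mu:=|\divr\beta|+|\curl\beta|$. Then, for some $A\in\R^{n\times n}$,
\begin{equation}\label{e:L1}
\int_B|\beta-A|\,dx\leq C\left(\int_{4B}d_K(\beta)\,dx+r\,\mu(4B)\right).
\end{equation}
\end{prop}

\begin{proof}
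By translation and scaling we take $B=B_1$. Set $\varepsilon:=\int_{B_4}d_K(\beta)\,dx+\mu(B_4)$, and let $\varepsilon_0=\varepsilon_0(n,K)\in(0,1)$ be a constant to be chosen in Step 2. Since $K$ is bounded, $\int_{B_4}|\beta|\,dx\leq C+\varepsilon$. If $\varepsilon\geq\varepsilon_0$, this gives \eqref{e:L1} with $A=0$. Hence, we assume $\varepsilon<\varepsilon_0$.

\smallskip
\noindent\textbf{Step 1.} \textit{Harmonic replacement.} The definitions of divergence and curl give
$$
\Delta\beta_{ij}=\partial_j(\divr\beta)_i+\sum_k\partial_k(\curl\beta)_{ijk}\qquad\text{in }B_4.
$$
Let $\Gamma$ be the fundamental solution of $\Delta$. We extend both measures by zero outside $B_4$ and define
$$
Y_{ij}:=\partial_j\Gamma*(\divr\beta)_i+\sum_k\partial_k\Gamma*(\curl\beta)_{ijk},\qquad h:=\beta-Y.
$$
Then $h$ is harmonic in $B_4$. As $|\nabla\Gamma(x)|=C|x|^{1-n}$ is integrable on $B_8$, Fubini's theorem yields
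\begin{equation}\label{e:Y}
\int_{B_4}|Y|\,dx\leq C\varepsilon,\qquad\text{and hence}\qquad\int_{B_4}d_K(h)\,dx\leq C\varepsilon.
\end{equation}
Let $\phi\in C_c^\infty(B_1)$ be radial with integral one. By the mean value property, on $B_1$ we have $\curl h=\phi*\curl\beta-\curl(\phi*Y)$. Letting the derivatives in the last term fall on $\phi$, we obtain
\begin{equation}\label{e:curl}
|\curl h|\leq C\varepsilon\qquad\text{on }B_1.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \textit{Selection of a well.} By \eqref{e:interior}, $|h|+|\nabla h|\leq C$ on $B_3$. Thus, if $d_K(h)$ takes the value $t$ at a point of $B_3$, it is at least $t/2$ on a subset of $B_3$ of measure at least $t^n/C$. By \eqref{e:Y}, it follows that $d_K(h)\leq C\varepsilon^{1/(n+1)}$ on $B_3$.

Fix $\rho=\rho(K)>0$ such that the closed $\rho$-neighborhoods of the wells are pairwise disjoint and consist of invertible matrices. Choose $\varepsilon_0$ so that $d_K(h)\leq\rho$ on $B_3$. The connected set $h(B_3)$ then lies in the neighborhood of a single well $SO(n)U$. In particular, $A:=h(0)$ satisfies $|A|+|A^{-1}|\leq C$, and $d_K(h)=\dist(h,SO(n)U)$ on $B_3$. Since the locally Lipschitz map $X\mapsto X^TX-U^TU$ vanishes on $SO(n)U$, \eqref{e:Y} implies
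\begin{equation}\label{e:metric}
\int_{B_3}|h^Th-U^TU|\,dx\leq C\varepsilon.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \textit{Linearization.} Let $\eta\in C_c^\infty(B_3)$ be nonnegative and equal to $1$ on $B_2$. Notice that $A$ is the mean of $h$ on $B_2$, that $\Delta|h|^2=2|\nabla h|^2$, and that $|h|^2-|U|^2$ is the trace of $h^Th-U^TU$. The Poincar\'e inequality and \eqref{e:metric} therefore give
\begin{equation}\label{e:quadratic}
\int_{B_2}|h-A|^2\,dx\leq C\int_{B_3}\eta\,\Delta|h|^2\,dx=C\int_{B_3}\left(|h|^2-|U|^2\right)\Delta\eta\,dx\leq C\varepsilon.
\end{equation}
Set $v:=A^Th$ and
$$
S:=v+v^T-A^TA-U^TU=(h^Th-U^TU)-(h-A)^T(h-A).
$$
The first expression shows that $S$ is harmonic. The second, with \eqref{e:metric} and \eqref{e:quadratic}, shows that $\|S\|_{L^1(B_2)}\leq C\varepsilon$. Hence $|\nabla S|\leq C\varepsilon$ on $B_1$ by \eqref{e:interior}, while $|\curl v|\leq C\varepsilon$ on $B_1$ by \eqref{e:curl}. From the identity
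$$
2\partial_kv_{ij}=\partial_kS_{ij}+\partial_jS_{ik}-\partial_iS_{jk}+(\curl v)_{ijk}-(\curl v)_{jik}-(\curl v)_{kij}
$$
we infer that $|\nabla h|\leq|A^{-1}||\nabla v|\leq C\varepsilon$ on $B_1$. Thus $|h-A|\leq C\varepsilon$ on $B_1$, and \eqref{e:L1} follows from \eqref{e:Y}.
\end{proof}

\section{Multiwell Rigidity at the Critical Exponent}

\subsection{Self-Improvement on the Unit Cube}
We begin with a property of arbitrary measures.

\begin{lem}\label{lem:sum}
Let $\nu$ be a finite nonnegative Borel measure on $Q_0$ and let $m\geq1$ be an integer. For every $Q\in\D$, let $Q^*$ be a cube of largest $\nu$-measure in $\D_m(Q)$. Then,
$$
\sum_{Q\in\D}\nu(Q\setminus Q^*)^q\leq\frac m{q-1}\,\nu(Q_0)^q.
$$
\end{lem}

\begin{proof}
Fix $Q\in\D$ and set $a:=\nu(Q)$, $b:=\nu(Q^*)$. By the choice of $Q^*$ and the concavity of $t\mapsto t^{q-1}$,
$$
\nu(Q)^q-\sum_{P\in\D_m(Q)}\nu(P)^q\geq a\left(a^{q-1}-b^{q-1}\right)\geq(q-1)a^{q-1}(a-b)\geq(q-1)\,\nu(Q\setminus Q^*)^q.
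$$
Let $s_k:=\sum_{Q\in\D_k(Q_0)}\nu(Q)^q$, so that $0\leq s_k\leq\nu(Q_0)^q$. For every $N$, the sum of the left-hand side over the cubes of generations $0,\dots,N$ is
$$
\sum_{k=0}^N(s_k-s_{k+m})\leq s_0+\dots+s_{m-1}\leq m\,\nu(Q_0)^q.
$$
We conclude by letting $N\to\infty$.
\end{proof}

The next result raises the exponent from $1$ to $q$ and reaches the boundary at the same time.

\begin{prop}\label{prop:improve}
Let $\Lambda\geq3$ be an odd integer. Let $f\in L^q(Q_0;\R^{n\times n})$, let $g\in L^q(Q_0)$ be nonnegative, and let $\nu$ be a finite nonnegative Borel measure on $Q_0$. Assume that for every cube $P$ with $\Lambda P\subset Q_0$ there is a matrix $a_P$ such that
\begin{equation}\label{e:hyp}
\int_{3P}|f-a_P|\,dx\leq\int_{\Lambda P}g\,dx+r_P\,\nu(\Lambda P).
\end{equation}
Then, there is a matrix $A$ such that
\begin{equation}\label{e:improve}
\|f-A\|_{L^q(Q_0)}\leq C(n,\Lambda)\left(\|g\|_{L^q(Q_0)}+\nu(Q_0)\right).
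\end{equation}
\end{prop}

\begin{proof}
Set $\theta:=2^{-n-5}$ and fix $m=m(n,\Lambda)$ such that $(n+1)\Lambda2^{-m}\leq\theta/2$. For $Q\in\D$, let $Q^*$ be as in Lemma~\ref{lem:sum} and define
$$
e_Q:=\int_Qg\,dx+r_Q\,\nu(Q\setminus Q^*).
$$
All constants in this proof depend only on $n$ and $\Lambda$.

\smallskip
\noindent\textbf{Step 1.} \textit{Chaining around $Q^*$.} We claim that for every $Q\in\D$ there is a matrix $A_Q$ such that
\begin{equation}\label{e:osc}
\Ln(\{x\in Q\colon|f(x)-A_Q|>\omega_Q\})\leq\theta\,\Ln(Q),\qquad\text{where}\quad\omega_Q:=C_0\,\frac{e_Q}{\Ln(Q)}
\end{equation}
and $C_0$ is a suitable constant.

We call the elements of $\D_m(Q)$ cells, and we say that a cell $P$ is good if $\Lambda P\subset Q\setminus Q^*$. The cells with $\Lambda P\subset Q$ form a cubic grid with $2^m-\Lambda+1>\Lambda$ cells per side. The good cells are those of this grid which lie outside $\Lambda Q^*$. Hence, their union $Z$ satisfies
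$$
\Ln(Q\setminus Z)\leq\left(n\Lambda2^{-m}+(\Lambda2^{-m})^n\right)\Ln(Q)\leq\frac\theta2\,\Ln(Q).
$$

Any two good cells are joined by a chain of adjacent good cells. To see this, consider the layers of the grid, obtained by fixing one coordinate. Every good cell belongs to a layer which misses $\Lambda Q^*$. There is such a layer in each of the $n\geq2$ coordinate directions, because the grid is wider than $\Lambda Q^*$. Finally, each layer is connected, and two layers in different directions share a cell.

For a good cell $P$, the right-hand side of \eqref{e:hyp} is at most $e_Q$. If $P$ and $P'$ are adjacent good cells, then $P\subset3P\cap3P'$, and so $\Ln(P)|a_P-a_{P'}|\leq2e_Q$. Let $A_Q:=a_{P_0}$ for one good cell $P_0$. Since there are at most $2^{mn}$ good cells, summing along chains gives $\int_Z|f-A_Q|\,dx\leq C_1e_Q$. By Chebyshev's inequality on $Z$, \eqref{e:osc} holds with $C_0:=2C_1/\theta$.

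\smallskip
\noindent\textbf{Step 2.} \textit{Summation over the scales.} Define $G(x):=\sup\{\omega_Q\colon Q\in\D,\ Q\ni x\}$. Then,
$$
G(x)\leq C_0\,Mg(x)+C_0\sup_{Q\in\D,\ Q\ni x}r_Q^{1-n}\,\nu(Q\setminus Q^*).
$$
We bound the $q$-th power of the last supremum by the sum of the $q$-th powers and integrate. Since $r_Q^{(1-n)q}\Ln(Q)=1$, \eqref{e:maximal} and Lemma~\ref{lem:sum} give
\begin{equation}\label{e:G}
\|G\|_{L^q(Q_0)}\leq C_0\|Mg\|_{L^q(Q_0)}+C_0\bigg(\sum_{Q\in\D}\nu(Q\setminus Q^*)^q\bigg)^{1/q}\leq C\left(\|g\|_{L^q(Q_0)}+\nu(Q_0)\right).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \textit{The good-$\lambda$ inequality.} Subtracting a constant from $f$, we may assume $A_{Q_0}=0$. For $\lambda>0$ let $E_\lambda:=\{x\in Q_0\colon|f(x)|>\lambda\}$. We claim that
\begin{equation}\label{e:good}
\Ln(E_{3\lambda})\leq\frac1{16}\,\Ln(E_\lambda)+\Ln(\{G>\lambda\}).
\end{equation}
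Consider the maximal cubes $Q\in\D$ with $\Ln(E_\lambda\cap Q)>2^{-n-1}\Ln(Q)$. They are pairwise disjoint and, by the Lebesgue density theorem, they cover $E_\lambda\supset E_{3\lambda}$ up to a null set. Those with $\omega_Q>\lambda$ are contained in $\{G>\lambda\}$.

Let $Q$ be one of the remaining maximal cubes, so that $\omega_Q\leq\lambda$. We check that $|A_Q|\leq2\lambda$. This is clear if $Q=Q_0$. Otherwise, the parent of $Q$ fails the density condition, whence $\Ln(E_\lambda\cap Q)\leq\Ln(Q)/2$. By \eqref{e:osc}, there is then a point of $Q$ at which both $|f|\leq\lambda$ and $|f-A_Q|\leq\lambda$, and the bound follows. Therefore $|f-A_Q|>\lambda\geq\omega_Q$ on $E_{3\lambda}\cap Q$, and \eqref{e:osc} gives
$$
\Ln(E_{3\lambda}\cap Q)\leq\theta\,\Ln(Q)\leq2^{n+1}\theta\,\Ln(E_\lambda\cap Q)=\frac1{16}\,\Ln(E_\lambda\cap Q).
$$
Summing over these cubes proves \eqref{e:good}.

We multiply \eqref{e:good} by $q\lambda^{q-1}$ and integrate over $(0,\infty)$, obtaining
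$$
3^{-q}\|f\|_{L^q(Q_0)}^q\leq\frac1{16}\|f\|_{L^q(Q_0)}^q+\|G\|_{L^q(Q_0)}^q.
$$
As $3^{-q}\geq1/9$, the first term on the right can be absorbed, and \eqref{e:improve} follows from \eqref{e:G}.
\end{proof}

\subsection{The Estimate on Lipschitz Domains}
It remains to combine the two propositions in finitely many charts.

\begin{thm}\label{thm:main}
Let $n\geq2$, let $\Omega\subset\R^n$ be a bounded connected open set with Lipschitz boundary, and let $K$ be as in \eqref{e:K}. There exists $C=C(\Omega,K)>0$ such that the following holds. If $\beta\in L^{1^*}(\Omega;\R^{n\times n})$ satisfies $\curl\beta\in\mathcal M_b(\Omega;\R^{n\times n\times n})$ and $\divr\beta\in\mathcal M_b(\Omega;\R^n)$, then, for some $F\in K$,
\begin{equation}\label{e:main}
\|\beta-F\|_{L^{1^*}(\Omega)}\leq C\left(\|\dist(\beta,K)\|_{L^{1^*}(\Omega)}+|\divr\beta|(\Omega)+|\curl\beta|(\Omega)\right).
\end{equation}
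\end{thm}

\begin{proof}
Set $\mu:=|\divr\beta|+|\curl\beta|$ and $\varepsilon:=\|d_K(\beta)\|_{L^q(\Omega)}+\mu(\Omega)$.

We write $\Omega$ as a finite union of open sets $\Omega_j=\Psi_j((0,1)^n)$, where each $\Psi_j$ is a bi-Lipschitz bijection of $\R^n$. Indeed, near a boundary point and in suitable coordinates centered there, $\Omega$ is the epigraph of a Lipschitz function $\gamma\colon\R^{n-1}\to\R$. For small $\delta>0$, the set
$$
\{(y',y_n)\colon y'\in(-\delta,\delta)^{n-1},\ \gamma(y')<y_n<\gamma(y')+\delta\}
$$
is contained in $\Omega$ and has the required form. Finitely many such sets cover $\Omega$ up to a compact subset, which we cover with finitely many open cubes contained in $\Omega$.

Fix $j$ and write $\Psi:=\Psi_j$. Let $\kappa$ be a Lipschitz constant for both $\Psi$ and $\Psi^{-1}$, and let $\Lambda\geq16\kappa^2\sqrt n$ be an odd integer. Given a cube $P$ with center $x$ and $\Lambda P\subset Q_0$, the open ball $B$ with center $\Psi(x)$ and radius $2\kappa\sqrt n\,r_P$ satisfies
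$$
\Psi(3P)\subset B,\qquad4B\subset\Omega_j\cap\Psi(\Lambda P).
$$
By Proposition~\ref{prop:L1} on $B$ and a change of variables, \eqref{e:hyp} holds for
$$
f:=\beta\circ\Psi,\qquad g:=C\,d_K(\beta\circ\Psi),\qquad\nu(E):=C\,\mu(\Omega_j\cap\Psi(E)),
$$
with $C=C(n,K,\kappa)$. Proposition~\ref{prop:improve} then provides a matrix $A_j$ such that $\|\beta-A_j\|_{L^q(\Omega_j)}\leq C\varepsilon$.

If $\Omega_i$ and $\Omega_j$ meet, their intersection has positive measure, and so $|A_i-A_j|\leq C\varepsilon$. Since $\Omega$ is connected, we deduce that $\|\beta-A_1\|_{L^q(\Omega)}\leq C\varepsilon$. Let $F$ be a point of $K$ closest to $A_1$. Then $|A_1-F|\leq|A_1-\beta|+d_K(\beta)$ in $\Omega$. Thus $|\beta-F|\leq2|\beta-A_1|+d_K(\beta)$, and \eqref{e:main} follows.
\end{proof}

\begin{rem}\label{rem:weak}
Theorem~\ref{thm:main} remains true if $L^{1^*}$ is replaced everywhere by the weak space $L^{1^*,\infty}$. Indeed, let $f,g\in L^{q,\infty}$ in Proposition~\ref{prop:improve}. Step 1 and \eqref{e:good} are unchanged. By interpolation $M$ is bounded on $L^{q,\infty}$, so \eqref{e:G} holds with the weak norms of $G$, $Mg$ and $g$, up to a constant factor. Multiplying \eqref{e:good} by $\lambda^q$ and taking the supremum over $\lambda$, we obtain \eqref{e:improve} in $L^{q,\infty}$. The proof of the theorem then applies as written, since it uses the triangle inequality only finitely many times.
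\end{rem}

\end{document}
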